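# Steady nematic flow around a squirmer: a short existence proof with no smallness assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlyand, Chi, Potomkin and Yip proved that the stationary Beris–Edwards system around a squirmer has a weak solution, provided that the flow-alignment parameter $\xi$ vanishes and the slip velocity is small relative to the viscosity and the relaxation rate. We give a short proof that needs none of these assumptions. It applies Schaefer's fixed point theorem once, to a map defined by two linear problems. The a priori bound comes from testing each problem once.

## 1. The problem and the result

### 1.1 The equations

Let $d\in\{2,3\}$. The squirmer is a nonempty smooth domain $\mathcal P$ whose closure lies in the box $(-L,L)^d$. We identify opposite faces of the box and let $\Omega$ be the complement of $\overline{\mathcal P}$ in the resulting torus. Thus all functions on $\Omega$ are periodic, and $\partial\Omega=\partial\mathcal P$. Let $\nu$ be the outer unit normal of $\Omega$.

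Let $\mathbb S$ be the space of symmetric traceless $d\times d$ matrices. We sum over repeated indices and write
$$M:N=M_{ij}N_{ij},\qquad (\nabla u)_{ij}=\partial_ju_i,\qquad (\operatorname{div}M)_i=\partial_jM_{ij},\qquad (\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ .$$
The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

For $Q\in\mathbb S$, and a matrix $G$ with symmetric part $D$ and antisymmetric part $A$, put $\tilde Q=Q+I/d$ and
$$h(Q)=aQ-c|Q|^2Q,\qquad S(G,Q)=(\xi D+A)\tilde Q+\tilde Q(\xi D-A)-2\xi\,(Q:G)\,\tilde Q .$$
The molecular field and the elastic stress of a field $Q:\Omega\to\mathbb S$ are
$$\mathcal H=\mathcal H(Q)=K\Delta Q+h(Q),$$
$$\sigma(Q)=-K\nabla Q\odot\nabla Q+Q\mathcal H-\mathcal HQ-\xi\big[\mathcal H\tilde Q+\tilde Q\mathcal H-2(Q:\mathcal H)\tilde Q\big].$$
Note that $Q\mathcal H-\mathcal HQ=K(Q\,\Delta Q-\Delta Q\,Q)$. The steady squirmer problem of [1] is
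$$\rho(u\cdot\nabla)u-\eta\Delta u+\nabla p=\operatorname{div}\sigma(Q),\qquad \operatorname{div}u=0\qquad\text{in }\Omega, \tag{1}$$
$$(u\cdot\nabla)Q-S(\nabla u,Q)=\Gamma\mathcal H(Q)+F(Q)\qquad\text{in }\Omega, \tag{2}$$
$$u=g,\qquad K\partial_\nu Q=W(Q_{\rm pref}-Q)\qquad\text{on }\partial\Omega. \tag{3}$$

Let
$$V=\{\psi\in H^1(\Omega;\mathbb R^d):\ \operatorname{div}\psi=0,\ \psi|_{\partial\Omega}=0\},$$
with norm $\|\nabla\psi\|$. A *weak solution* is a pair $(u,Q)\in H^1(\Omega;\mathbb R^d)\times H^2(\Omega;\mathbb S)$ such that $\operatorname{div}u=0$, (2) holds almost everywhere, (3) holds in the sense of traces, and
$$\eta(\nabla u,\nabla\psi)+\rho((u\cdot\nabla)u,\psi)+(\sigma(Q),\nabla\psi)=0\qquad\text{for all }\psi\in V. \tag{4}$$
In [1], equation (2) and the boundary condition for $Q$ are written in integrated form, which follows from ours by Green's formula. (The integrated form displayed there omits the term $h(Q)$. This is a misprint: the term is present in the PDE and in the proof.)

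### 1.2 What was known

In [1] the slip velocity is $g=u_{\rm sq}\tau$. Here $u_{\rm sq}$ is a Lipschitz scalar function, and $\tau=(\alpha\times\nu)\times\nu$ is the tangent field determined by a prescribed orientation $\alpha$. The anchoring tensor $Q_{\rm pref}$ is of class $C^1$. The external field is one of the quadratic maps $\mathbb S\to\mathbb S$ given by
$$F(Q)=-\zeta\,QJ\operatorname{tr}(QQ_\infty J)\quad(d=2),\qquad F(Q)=\zeta\big(|Q|^2Q_\infty-(Q:Q_\infty)Q\big)\quad(d=3),$$
where $\zeta\ge0$, $Q_\infty\in\mathbb S$, and $J$ is the rotation by $\pi/2$.

**Theorem A** (Berlyand, Chi, Potomkin and Yip [1, Theorem 3.1]). *Let $\xi=0$. There is a constant $C$, independent of $K,W,Q_{\rm pref},Q_\infty,\eta,\rho,u_{\rm sq},\Gamma,\alpha$, such that (1)–(3) has a weak solution whenever*
$$\eta>2C\rho\|u_{\rm sq}\|_{L^\infty}\qquad\text{and}\qquad \Gamma>2C\big(K^{-1/2}\|u_{\rm sq}\|_{L^\infty}+\|u_{\rm sq}\|_{W^{1,\infty}}\big).$$

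The proof in [1] first truncates $h$ and $F$. It sets up a Galerkin scheme for $(u,\mathcal H)$, in which $Q$ is recovered from $\mathcal H$ through an auxiliary nonlinear variational problem. It solves the scheme by a Brouwer-type theorem and passes to the limit. Finally it removes the truncation by a maximum principle, which requires $\xi=0$.

I know of no other proof of Theorem A and no improvement of it. Later work on particles in $Q$-tensor fluids concerns the evolution problem for a passive body [2, 3], or a reduced linear model [4].

### 1.3 What is new

**Theorem 1.** *Let $\eta,\Gamma,K,c>0$, let $\rho,W\ge0$, and let $a,\xi\in\mathbb R$. Suppose that*

- *$g:\partial\Omega\to\mathbb R^d$ is Lipschitz and $g\cdot\nu=0$;*
- *$Q_{\rm pref}\in H^{1/2}(\partial\Omega;\mathbb S)$;*
- *$F:\mathbb S\to\mathbb S$ is continuous and $|F(Q)|\le C_F(1+|Q|^2)$ for some $C_F$.*

*Then (1)–(3) has a weak solution $(u,Q)\in H^1\times H^2$.*

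Theorem 1 contains Theorem A. It removes both inequalities and the restriction $\xi=0$.

The proof uses no truncation, maximum principle, Galerkin scheme, nonlinear auxiliary problem or passage to a limit. The main point is to keep the quartic term of the potential. Put $Y=1+\|\nabla Q\|^2+\|Q\|_4^4$. The energy estimate gives $\|\mathcal H\|^2\le CY$. Testing the definition of $\mathcal H$ with $Q$ then gives $Y\le CY^{3/4}$. This bounds $Y$ however large $C$ is.

Three ingredients are borrowed, and each is proved here in the form needed.

- Lemma 2 is the cancellation behind the Beris–Edwards energy law; see [5, 6], and [1] for $\xi=0$.
- Lemma 3 is a boundary-layer extension of Leray–Hopf type [7]. It is built from an antisymmetric potential, as in Kato [8].
- Eliminating $\mathcal H$ from the momentum equation produces a nonnegative extra viscosity. Liu and Wang [9] used this to prove regularity for the evolution problem.

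## 2. Standard facts

Besides the Lax–Milgram lemma, we use three textbook facts.

**(a) Sobolev embeddings.** Since $d\le3$, we have $H^1\subset L^6$ and $W^{1,4}\subset C(\overline\Omega)$, and the embeddings $H^1\subset L^4$ and $H^2\subset W^{1,4}$ are compact. By Poincaré's inequality, there is $C_0$ with $\|\psi\|_4\le C_0\|\nabla\psi\|$ for all $\psi\in V$.

**(b) The linear Robin problem.** For $f\in L^2(\Omega)$ and $b\in H^{1/2}(\partial\Omega)$, the problem
$$q-K\Delta q=f\ \text{ in }\Omega,\qquad K\partial_\nu q+Wq=b\ \text{ on }\partial\Omega$$
has a unique solution $q\in H^2(\Omega)$, and $\|q\|_{H^2}\le C(\|f\|+\|b\|_{H^{1/2}})$.

Indeed, Lax–Milgram gives $q\in H^1$. Subtracting an $H^2$ function with normal derivative $(b-Wq)/K\in H^{1/2}$ reduces the claim to $H^2$ regularity for the homogeneous Neumann problem [10, Theorem 9.26]. The proof of that theorem is local, so it applies on the torus. We use (b) for $\mathbb S$-valued functions, componentwise in a basis of $\mathbb S$.

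**(c) Schaefer's theorem** [11, §9.2.2]. Let $X$ be a Banach space. Let $T:X\to X$ be continuous and map bounded sets to relatively compact sets. If the set of all $x$ satisfying $x=\lambda T(x)$ for some $\lambda\in(0,1]$ is bounded, then $T$ has a fixed point.

We also record an integration by parts. For vector fields $y,z\in H^1$ with $\operatorname{div}z=0$, and for $\psi\in V$,
$$((z\cdot\nabla)\psi,y)=-((z\cdot\nabla)y,\psi),\qquad\text{and hence}\qquad((z\cdot\nabla)\psi,\psi)=0. \tag{5}$$

## 3. Two lemmas

Write the left side of (2) as
$$B_Qu=(u\cdot\nabla)Q-S(\nabla u,Q).$$
The matrix $S(G,Q)$ is symmetric and has trace $(2\xi/d)\operatorname{tr}G$. Moreover,
$$\|B_Qu\|\le\|u\|_4\|\nabla Q\|_4+C(1+\|Q\|_\infty^2)\|\nabla u\|.$$
So for $Q\in W^{1,4}(\Omega;\mathbb S)$, the operator $B_Q$ is bounded and linear from the divergence-free fields in $H^1$ to $L^2(\Omega;\mathbb S)$. It is a polynomial of degree at most two in $Q$. The same Hölder inequalities therefore show that $Q\mapsto B_Q$ is Lipschitz in operator norm on bounded subsets of $W^{1,4}$.

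**Lemma 2.** *For $Q\in H^2(\Omega;\mathbb S)$ and $\psi\in V$,*
$$(\sigma(Q),\nabla\psi)=(\mathcal H(Q),B_Q\psi).$$

*Proof.* By (a), both sides are continuous in $Q\in H^2$, so we may assume that $Q$ is smooth. Let $G=\nabla\psi=D+A$. Since $Q$ and $\mathcal H$ are symmetric, and $G$ and $\mathcal H$ are traceless,
$$\begin{aligned}
(Q\mathcal H-\mathcal HQ):G&=-\mathcal H:(A\tilde Q-\tilde QA),\\
(\mathcal H\tilde Q+\tilde Q\mathcal H):G&=\mathcal H:(D\tilde Q+\tilde QD),\\
(Q:\mathcal H)(\tilde Q:G)&=(\mathcal H:\tilde Q)(Q:G).
\end{aligned}$$
Hence
$$\big(\sigma(Q)+K\nabla Q\odot\nabla Q\big):\nabla\psi=-\mathcal H:S(\nabla\psi,Q).$$
Next, with $e=\frac K2|\nabla Q|^2-\frac a2|Q|^2+\frac c4|Q|^4$, the product rule gives
$$K\partial_j(\partial_iQ:\partial_jQ)=\mathcal H:\partial_iQ+\partial_ie.$$
Multiply by $\psi_i$ and integrate by parts. Since $(\nabla e,\psi)=0$, we obtain
$$-K(\nabla Q\odot\nabla Q,\nabla\psi)=(\mathcal H,(\psi\cdot\nabla)Q).$$
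Adding the two contributions proves the lemma. ∎

**Lemma 3.** *For every $\varepsilon>0$ there is $U\in W^{1,\infty}(\Omega;\mathbb R^d)$ with $\operatorname{div}U=0$, $U|_{\partial\Omega}=g$ and $\|U\|_4\le\varepsilon$.*

*Proof.* We work in a thin collar of $\partial\Omega$, inside the box, on which $r(x)=\operatorname{dist}(x,\partial\Omega)$ is smooth. On $\partial\Omega$ define $M_{ij}=\nu_ig_j-g_i\nu_j$. There $\nabla r=-\nu$ and $g\cdot\nu=0$, so $M\nabla r=g$.

Extend $M$ to an antisymmetric Lipschitz field on $\mathbb R^d$. With a standard mollifier $\phi$, smooth it at scale $r$:
$$m(x,t)=\int\phi(y)M(x-ty)\,dy,\qquad N(x)=m(x,r(x)).$$
The function $m$ is Lipschitz for $t\ge0$ and smooth for $t>0$. Each of its first derivatives is a sum of convolutions of the bounded functions $\partial_jM$ with kernels $t^{-d}k(\cdot/t)$, where $k\in C_c^\infty$. Differentiating these kernels gives $|\nabla^2_{x,t}m|\le C/t$. Thus $N$ is antisymmetric and Lipschitz, equals $M$ on $\partial\Omega$, and satisfies $|\nabla^2N|\le C/r$.

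Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$. For small $\delta>0$ put
$$U=\operatorname{div}\big(\delta\chi(r/\delta)N\big)=\chi'(r/\delta)\,N\nabla r+\delta\chi(r/\delta)\operatorname{div}N,$$
extended by zero outside the collar. Antisymmetry of $N$ gives $\operatorname{div}U=0$. The bound $|\delta\chi(r/\delta)|\le Cr$ shows that $\nabla U$ is bounded for each $\delta$, and that $U=M\nabla r=g$ on $\partial\Omega$. Finally, $U$ is bounded uniformly in $\delta$ and vanishes for $r\ge\delta$. Hence $\|U\|_4\le C\delta^{1/4}$. ∎

## 4. Proof of Theorem 1

By Lemma 3, fix an extension $U$ of $g$ such that
$$\rho C_0\|U\|_4\le\eta/2. \tag{6}$$
From now on, $C$ denotes constants that depend only on the data and on $U$. For $R\in W^{1,4}(\Omega;\mathbb S)$ put
$$E(R)=B_RU-F(R).$$
Since $U\in W^{1,\infty}$, we have the pointwise bound
$$|E(R)|\le C\big(1+|\nabla R|+|R|^2\big). \tag{7}$$

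### Step 1. The map

Let $X=L^4(\Omega;\mathbb R^d)\times W^{1,4}(\Omega;\mathbb S)$. Given $(w,R)\in X$, put $z=w+U$. Consider the following linear equations for $v\in V$, $H\in L^2(\Omega;\mathbb S)$ and $Q\in H^2(\Omega;\mathbb S)$:
$$\Gamma H=B_Rv+E(R), \tag{8}$$
$$\eta(\nabla v+\nabla U,\nabla\psi)+(H,B_R\psi)=\rho((z\cdot\nabla)\psi,z)\qquad\text{for all }\psi\in V, \tag{9}$$
$$Q-K\Delta Q=R+h(R)-H\ \text{ in }\Omega,\qquad K\partial_\nu Q+WQ=WQ_{\rm pref}\ \text{ on }\partial\Omega. \tag{10}$$

Substituting (8) into (9) gives an equation $\mathcal A_Rv=\ell_{w,R}$ in $V'$, where
$$\begin{aligned}
\langle\mathcal A_Rv,\psi\rangle&=\eta(\nabla v,\nabla\psi)+\Gamma^{-1}(B_Rv,B_R\psi),\\
\ell_{w,R}(\psi)&=\rho((z\cdot\nabla)\psi,z)-\eta(\nabla U,\nabla\psi)-\Gamma^{-1}(E(R),B_R\psi).
\end{aligned}$$
Since $\langle\mathcal A_Rv,v\rangle\ge\eta\|\nabla v\|^2$, Lax–Milgram shows that $\mathcal A_R$ is invertible, with inverse of norm at most $1/\eta$. This determines $v$. Then (8) determines $H$, and (10) determines $Q$ by (b). Define
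$$T(w,R)=(v,Q).$$

The objects $B_R$, $\mathcal A_R$, $\ell_{w,R}\in V'$ and $E(R),h(R)\in L^2$ depend norm-continuously on $(w,R)\in X$ and are bounded on bounded sets. The same is true of $\mathcal A_R^{-1}$, by continuity of inversion and the bound $1/\eta$. It is therefore true in turn of $v\in V$, $H\in L^2$ and $Q\in H^2$. Since $V\times H^2$ embeds compactly in $X$, the map $T:X\to X$ is continuous and maps bounded sets to relatively compact sets.

### Step 2. Fixed points are weak solutions

Suppose that $(w,R)=(v,Q)$, and put $u=v+U=z$. Then $\operatorname{div}u=0$ and (3) holds. Equation (10) says that $H=\mathcal H(Q)$, so (8) is (2). By Lemma 2 and (5), equation (9) is (4).

### Step 3. The a priori bound

Suppose that $(w,R)=\lambda T(w,R)=\lambda(v,Q)$ with $0<\lambda\le1$. Put
$$Y=1+\|\nabla R\|^2+\|R\|_4^4 .$$

*Test (9) with $v$.* By (8) we have $B_Rv=\Gamma H-E(R)$, so
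$$\eta\|\nabla v\|^2+\Gamma\|H\|^2=(H,E(R))-\eta(\nabla U,\nabla v)+\rho((z\cdot\nabla)v,z).$$
Here $z=\lambda v+U$ is a divergence-free $H^1$ field. By (5) and (6), the last term equals
$$\rho((z\cdot\nabla)v,U)\le\rho\big(C_0\|\nabla v\|+\|U\|_4\big)\|\nabla v\|\,\|U\|_4\le\frac\eta2\|\nabla v\|^2+C\|\nabla v\|.$$
Young's inequality and (7) now give
$$\|\nabla v\|^2+\|H\|^2\le C\big(1+\|E(R)\|^2\big)\le CY. \tag{11}$$

*Test (10) with $R$.* Since $Q=R/\lambda$, we get
$$\frac1\lambda\Big(\|R\|^2+K\|\nabla R\|^2+W\!\int_{\partial\Omega}|R|^2\Big)+c\|R\|_4^4=(1+a)\|R\|^2-(H,R)+W\!\int_{\partial\Omega}Q_{\rm pref}:R .$$
Using $1/\lambda\ge1$ and $Q_{\rm pref}:R\le|R|^2+\frac14|Q_{\rm pref}|^2$, we obtain
$$Y\le C\big(1+\|R\|^2+\|H\|\,\|R\|\big).$$
Now $\|R\|\le C\|R\|_4\le CY^{1/4}$, and $\|H\|\le CY^{1/2}$ by (11). Since $Y\ge1$, it follows that
$$Y\le CY^{3/4}.$$
Hence $Y\le C$, with $C$ independent of $\lambda$.

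By (11), $v$ is bounded in $V$ and $H$ is bounded in $L^2$. Also $R$ is bounded in $H^1\subset L^6$, so $h(R)$ is bounded in $L^2$. Applying (b) to (10) bounds $Q$ in $H^2$. Thus $(w,R)=\lambda(v,Q)$ is bounded in $X$, independently of $\lambda$.

Schaefer's theorem gives a fixed point of $T$, and by Step 2 this yields a weak solution. ∎

## 5. Remarks

**External fields of faster growth.** The quadratic fields of [1] satisfy $F(Q):Q=0$. That identity is imposed in [1], but Theorem 1 does not need it. If it holds, $\xi=0$ and $Q_{\rm pref}$ is bounded, then the growth condition on $F$ can be dropped, by the following maximum principle argument from [1].

Choose $k>0$ with $ck^2\ge a$ and $k\ge\sup|Q_{\rm pref}|$. Multiply $F$ by a continuous, compactly supported scalar cutoff equal to $1$ on $\{|Q|\le k\}$, and apply Theorem 1. Test (2) with $\varphi Q$, where $\varphi=(|Q|^2-k^2)_+$. The terms containing $S$ and $F$ vanish pointwise, and the transport term is $\frac14\int_\Omega u\cdot\nabla(\varphi^2)=0$. What remains is
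$$\int_\Omega\Big(K\varphi|\nabla Q|^2+\frac K2|\nabla\varphi|^2+\varphi|Q|^2(c|Q|^2-a)\Big)+W\int_{\partial\Omega}\varphi\,(Q-Q_{\rm pref}):Q=0 .$$
Every term is nonnegative, and the third is positive wherever $\varphi>0$. So $|Q|\le k$, and the cutoff has no effect.

**Scope.** As in Theorem A, the orientation of the squirmer is prescribed and arbitrary. Neither theorem asserts uniqueness or torque balance. The paper [1] also contains a local-in-time statement for the evolution problem and a formal homogenization. Both are independent of the steady-state theorem and are not treated here.
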